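\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\toD}{\stackrel{\mathcal D}{\rightarrow}}
\newcommand{\sd}{\bigtriangleup}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\LARGE Multiscale scanning in exponential families:\\ A short proof of the Gaussian approximation\\ and a corrected weak limit
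\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
K\"onig, Munk and Werner approximated the penalized likelihood ratio scan of a $d$-dimensional field from an exponential family by its Gaussian counterpart, and deduced a weak limit theorem. We give a short, self-contained proof of their approximation theorem, which allows smaller scales and has a better rate. It compares the two fields by a Taylor expansion in a single variable and needs no truncation, no slicing into scales and no external coupling theorem.

The weak limit theorem turns out to be false as stated when $d\ge2$. We give a counterexample and prove the limit, without a functional central limit theorem, under a condition which is necessary and sufficient. The condition always holds for $d=1$, and in every dimension for the systems of regions in their paper: hyperrectangles, hypercubes and half-spaces.
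\end{abstract}

\textit{Keywords:} exponential families, scan statistic, Lindeberg method, coupling, weak limit

\textit{AMS classification numbers:} Primary 60F05, 62H10, Secondary 60G15, 62F03.

\section{Introduction}

Let a random variable $Y_i$ be attached to each point of the grid $I_n^d:=\{1,\dots,n\}^d$. The variables are independent, and their laws belong to a natural exponential family with densities $f_\theta$, $\theta\in\Theta$. A scan test searches for regions in which the parameter departs from a known value $\theta_0$. Its critical values are determined by the law of the scan statistic when
\begin{equation}\label{eq:model}
Y_i\stackrel{\text{i.i.d.}}{\sim}f_{\theta_0},\qquad i\in I_n^d,
\end{equation}
which we assume throughout. This law is the subject of the two main theorems of \citet{kmw}, henceforth KMW.

\subsection{Methodology}

A system $\cR^*$ of subsets of $[0,1]^d$ defines the regions $\cR_n:=\{I_n^d\cap nA : A\in\cR^*\}$. We write $\cR_{n|r_n}$ for those with at least $r_n$ points. The symbol $|\cdot|$ means cardinality on the grid and Lebesgue measure on $[0,1]^d$. With the local statistics and penalties
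\[
T_R:=\Big(2\sup_{\theta\in\Theta}\sum_{i\in R}\log\frac{f_\theta(Y_i)}{f_{\theta_0}(Y_i)}\Big)^{1/2},
\qquad \pen_v(r):=\sqrt{2v\log(en^d/r)},
\]
the scan statistic and its Gaussian counterpart are
\[
T_n:=\max_{R\in\cR_{n|r_n}}\big[T_R-\pen_v(|R|)\big],\qquad
M_n:=\max_{R\in\cR_{n|r_n}}\Big[|R|^{-1/2}\Big|\sum_{i\in R}X_i\Big|-\pen_v(|R|)\Big].
\]
Here $v\ge0$ is fixed and the $X_i$ are independent and standard normal.

\subsection{Overview of the results}

Theorem 2.5 of KMW assumes polynomially many regions and $\log^{12}n=o(r_n)$. It gives a coupling with $T_n-M_n=\OP((\log^{12}n/r_n)^{1/10})$ and states that the difference of the distribution functions tends to zero. Theorem \ref{thm:approx} below contains both statements.

The idea of the proof is as follows. Smoothing the maximum by a log-sum-exp function puts probability weights $\pi_R$ on the regions. Exchanging $Y_i$ for a Gaussian variable then costs a multiple of $\sum_{R\ni i}\pi_R|R|^{-3/2}$, and
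\[
\sum_i\sum_{R\ni i}\pi_R|R|^{-3/2}=\sum_R\pi_R|R|^{-1/2}\le r_n^{-1/2}.
\]
This computation needs the same weights at all sites. We arrange this by exchanging every observation independently with probability $t$ and differentiating in $t$. The penalties enter only through the weights, so they need no treatment.

Theorem 2.6 of KMW states that $T_n$ converges in law to a white noise supremum $M$, which is finite and non-degenerate under a packing condition. The convergence does not follow from the hypotheses given there, because a set of measure zero can contain many grid points (Example \ref{ex:counter}). Theorem \ref{thm:limit} identifies the missing condition, gives criteria for it and proves the claims about $M$. Corollary \ref{cor:examples} recovers the convergence for all systems considered by KMW.

\subsection{Literature review and connections to existing work}

The penalty goes back to \citet{ds01}; see \citet{ds21} for a multidimensional version. For $d=1$, \citet{fms} treat exponential families by strong approximation, and \citet{km} show that some lower bound on the scales is needed for non-Gaussian noise.

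KMW derive their approximation from the coupling inequality of \citet{cck14}. They bound its moment terms by symmetrization and contraction, and include the penalty by slicing the scales. For the limit they use a set-indexed invariance principle, an extended continuous mapping theorem and Theorem 6.1 of \citet{ds01}. None of these results is used here.

The closest earlier result, and the shortest alternative route we know, is Theorem 3.1 of \citet{cck16}. It allows non-centered maxima and leads to the same rate as Theorem \ref{thm:approx}(a), so our contribution there is the proof and not the exponent. That route rests on Slepian--Stein interpolation, truncated moments and Strassen's theorem. The much deeper results of \citet{cckk26} give better bounds than our Theorem \ref{thm:approx}(b).

Our ingredients have known sources. Lindeberg's method was combined with the smooth maximum by \citet{chatterjee}, and the stability of the weights is used in \citet{cck13}. Randomizing the replacements is due to \citet{dz}; see also \citet{cckk22}. What shortens the argument here is that each observation is a scalar. One derivative per site suffices, and the exponential moment takes the place of truncation. Lemma \ref{lem:density} is the inequality of \citet{nazarov}, proved by the monotonicity argument of \citet{cck15}. Lemma \ref{lem:chain} is a Gaussian variant of the chaining bound of \citet{ds01}, who also treat small scales separately. For rectangles, \citet{sac} compare discrete and continuous scans in a way related to Lemma \ref{lem:perturb}.

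\section{Theory}

\subsection{Setting and assumptions}

The family is regular and minimal: $f_\theta(x)=\exp(\theta x-\psi(\theta))$ on an open interval $\Theta$, and $\sigma^2:=\psi''(\theta_0)>0$. We assume $\cR_{n|r_n}\neq\emptyset$. The letter $C$ denotes constants which may change from line to line and do not depend on $n$.

\begin{assumption}[Cardinality]\label{ass:card}
$\#\cR_n\le c_1n^{c_2}$ for some constants $c_1,c_2>0$.
\end{assumption}

\begin{assumption}[Regularity]\label{ass:reg}
The sets in $\cR^*$ are measurable and not all null, and for all $A\in\cR^*$ and $\epsilon>0$ we have $|\{x\in[0,1]^d:\operatorname{dist}(x,\partial A)<\epsilon\}|\le C\epsilon$.
\end{assumption}

A family $\cB$ of measurable subsets of $[0,1]^d$ has \emph{packing exponent} $w$, with constants $k_1,k_2>0$, if the following holds for all $u,\delta\in(0,1]$. Any subfamily whose members satisfy $|B|\le\delta$ and, pairwise, $|B\sd B'|>u\delta$ has at most $k_1u^{-k_2}\delta^{-w}$ elements.

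\begin{assumption}[Choice of $v$]\label{ass:v}
$v>0$ is a packing exponent of $\cR^*$.
\end{assumption}

These are Assumptions 1, 2(b) and 3 of KMW. We do not impose their Assumption 2(a), finite VC-dimension.

Let $W$ be white noise on $[0,1]^d$. For $|B|>0$ put
\[
\xi(B):=\frac{W(B)}{\sqrt{|B|}},\qquad \ell(B):=\log\frac{e}{|B|},\qquad G(B):=|\xi(B)|-\sqrt{2v\ell(B)}.
\]
Choose a sequence $A_1,A_2,\dots$ which is dense in $\{A\in\cR^*:|A|>0\}$ for the distance $|A\sd B|$, and set
\[
M:=\sup_k G(A_k)\in(-\infty,\infty].
\]
As $G$ is continuous in probability (Lemma \ref{lem:perturb}),
\begin{equation}\label{eq:ess}
G(A)\le M\quad\text{a.s. for each }A\in\cR^*\text{ with }|A|>0 .
\end{equation}
So the choice of the sequence does not matter. If $W$ has continuous paths on $\cR^*$, as it does for VC classes, $M$ is the pathwise supremum used by KMW.

For $R\subset I_n^d$ let $R^\square$ be the union of the cells $C_i:=\prod_{k=1}^d((i_k-1)/n,i_k/n]$, $i\in R$, and let $\cR_n^\square:=\{R^\square:R\in\cR_n\}$. When comparing $M_n$ with $M$ we take $X_i=n^{d/2}W(C_i)$, so that $M_n=\max_{R\in\cR_{n|r_n}}G(R^\square)$. The small regions contribute
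\[
D_n:=\max\big\{G(R^\square): R\in\cR_n,\ r_n\le|R|<n^{d-1}\log^2n\big\},\qquad\max\emptyset:=-\infty .
\]

\subsection{Limit theory}\label{sec:limit}

\begin{theorem}[Gaussian approximation]\label{thm:approx}
Let Assumption \ref{ass:card} hold and let $\log^4n=o(r_n)$.
\begin{itemize}
\item[(a)] For each $n$ the fields $Y$ and $X$ can be coupled so that
\[
T_n-M_n=\OP\Big(\Big(\frac{\log^4n}{r_n}\Big)^{1/6}\Big).
\]
\item[(b)] As $n\to\infty$,
\[
\sup_{q\in\R}\big|\P[T_n>q]-\P[M_n>q]\big|=O\Big(\Big(\frac{\log^7n}{r_n}\Big)^{1/12}\Big).
\]
\end{itemize}
\end{theorem}

If $\log^{12}n=o(r_n)$, the rate in (a) is $o((\log^{12}n/r_n)^{1/10})$ and the bound in (b) tends to zero. This gives Theorem 2.5 of KMW in full.

\begin{theorem}[Weak limit]\label{thm:limit}
Suppose in addition that Assumption \ref{ass:reg} holds and $r_n=o(n^d)$.
\begin{itemize}
\item[(a)] $T_n\toD M$ in $[-\infty,\infty]$ if and only if
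\begin{equation}\label{eq:S}
\P[D_n>M+\epsilon]\to0\qquad\text{for every }\epsilon>0.
\end{equation}
\item[(b)] Each of the following implies \eqref{eq:S}:
\begin{itemize}
\item[(i)] $r_n\ge n^{d-1}\log^2n$ for large $n$, which is automatic for $d=1$;
\item[(ii)] every nonempty set in $\cR_n^\square$ agrees with a member of $\cR^*$ up to a null set;
\item[(iii)] the systems $\cR_n^\square$ have a packing exponent $w\in(0,v)$, with $w,k_1,k_2$ independent of $n$;
\item[(iv)] the same holds with $w=v>0$, and $M\ge0$ a.s.
\end{itemize}
If $M\ge0$ is dropped from (iv), we still have $\max(T_n,0)\toD\max(M,0)$.
\item[(c)] Under Assumption \ref{ass:v}, $M$ is a.s. finite and non-degenerate.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:examples}
Let $\log^4n=o(r_n)$ and $r_n=o(n^d)$. Then $T_n\toD M$ for every $v\ge0$ if $\cR^*$ consists of all hyperrectangles, all hypercubes or all half-spaces in $[0,1]^d$. For any system of finite VC-dimension $\nu$ satisfying Assumption \ref{ass:reg}, the same holds for every $v>\nu$.
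\end{cor}

The corollary is checked in Appendix \ref{app}. The next example shows that \eqref{eq:S} can fail under all the hypotheses of Theorem 2.6 of KMW.

\begin{example}[Divergence of the scan]\label{ex:counter}
Let $d\ge2$, $v\ge1$ and $r_n=\lceil\log^{13}n\rceil$, and fix an integer $k>dv$. Let $\cR^*$ consist of the sets
\[
Q\cup\big(J\times\{1\}^{d-1}\big),
\]
where $Q\subset[0,1]^d$ is a hypercube of positive volume and $J\subset[0,1]$ is a union of $k$ closed intervals. These are unions of $k+1$ possibly degenerate boxes, so the VC-dimension is finite and Assumptions \ref{ass:card} and \ref{ass:reg} hold. Up to null sets they are the hypercubes. Hence Assumption \ref{ass:v} holds (Appendix \ref{app}) and $M<\infty$ a.s.

On the edge $\{1,\dots,n\}\times\{n\}^{d-1}$ place disjoint runs of $r_n$ consecutive points, in $k$ groups of $\lfloor n/(kr_n)\rfloor$ runs each. From each group select the run with the largest sum of the $X_i$. This sum is $(1+\oP(1))\sqrt{2r_n\log n}$. The union of the selected runs belongs to $\cR_{n|r_n}$, as $Q=[0,1/(2n)]^d$ adds no grid point. Therefore
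\[
M_n\ge\big(\sqrt{2k}-\sqrt{2dv}+\oP(1)\big)\sqrt{\log n},
\]
and $T_n\to\infty$ in probability by Theorem \ref{thm:approx}(a).
\end{example}

\begin{remark}
The step of KMW which fails in this example is the inequality $\liminf_n\P[M_n\le t]\ge\P[M\le t]$. Their proof treats rescaled grid regions as members of $\cR^*$, which corresponds to our case (ii). It also uses $r_n=o(n^d)$ tacitly. Finally, they write $v\in\R$, but the penalty is real only for $v\ge0$. In (c) the value $v=0$ must be excluded, as the intervals $[0,t]$ and the law of the iterated logarithm show.
\end{remark}

\section{Auxiliary results}

Theorem \ref{thm:approx} rests on the first two results below, and Theorem \ref{thm:limit} on the last two.

\begin{theorem}[Coupling]\label{thm:coupling}
Let $Z_1,\dots,Z_N$ be independent with $\E Z_i=0$, $\E Z_i^2=1$ and $\E e^{|Z_i|/K}\le2$ for some $K\ge1$. Let
\[
m(z):=\max_{1\le j\le p}\big[\langle a_j,z\rangle-b_j\big],\qquad z\in\R^N,
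\]
where $b_j\in\R$, $\|a_j\|_2\le1$, $\|a_j\|_\infty\le r^{-1/2}$ and $r\ge\log(ep)$. Then $Z$ can be coupled with a standard Gaussian vector $X$ so that
\[
\E|m(Z)-m(X)|\le C\Big(\frac{\log^4(ep)}{r}\Big)^{1/6},
\]
where $C$ depends only on $K$.
\end{theorem}

\begin{lem}\label{lem:density}
Let $\xi_1,\dots,\xi_p$ be jointly Gaussian with standard normal marginals, and let $b_j\in\R$. Then $\max_j(\xi_j-b_j)$ has a density bounded by $2+\sqrt{2\log p}$.
\end{lem}

\begin{lem}\label{lem:perturb}
Let $B_j,B_j'\subset[0,1]^d$, $1\le j\le p$, satisfy $|B_j|>0$ and $|B_j\sd B_j'|\le\eta|B_j|$ with $\eta\le1/2$. Then
$\E\max_j|G(B_j)-G(B_j')|\le C\sqrt{\eta\log(2p)}$, where $C$ depends only on $v$.
\end{lem}

\begin{lem}\label{lem:chain}
Let $\cB$ be a countable family of sets of positive measure with packing exponent $w>0$, and let $x\ge1$. With probability at least $1-3e^{-x}$,
\[
|\xi(B)|\le\sqrt{2w\ell(B)}+C\,\frac{x+\log\ell(B)}{\sqrt{\ell(B)}}\qquad\text{for all }B\in\cB,
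\]
where $C$ depends only on $w,k_1,k_2$.
\end{lem}

\section{Proofs}

We write $\varphi$ for the standard normal density and $e_i$ for the unit vectors of $\R^N$.

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Put $\beta:=(\sqrt r\log(ep))^{1/3}/(4K)$ and $\lambda:=2\beta/\sqrt r$. Then $\lambda\le1/(2K)$. Define
\[
L(z):=\log\sum_je^{\beta(\langle a_j,z\rangle-b_j)},\qquad
\pi_j(z):=e^{\beta(\langle a_j,z\rangle-b_j)-L(z)},\qquad
\omega_i(z):=\sum_j\pi_j(z)|\beta a_{ji}|^3 .
\]
We have $\beta m\le L\le\beta m+\log p$. The $\pi_j$ sum to one, and moving $z_i$ by $s$ changes each $\log\pi_j$ by at most $\lambda|s|$. Since also $\sum_i|a_{ji}|^3\le r^{-1/2}$, we obtain
\begin{equation}\label{eq:weights}
\sum_i\omega_i(z)\le\frac{\beta^3}{\sqrt r}\le\log(ep),\qquad
e^{-\lambda|s|}\omega_i(z)\le\omega_i(z+se_i)\le e^{\lambda|s|}\omega_i(z).
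\end{equation}

\textit{Step (i): Derivatives.} Let $h:\R\to\R$ be smooth with $|h'|,|h''|,|h'''|\le1$, and let $f:=h\circ L$. The derivatives $\partial_iL$, $\partial_i^2L$, $\partial_i^3L$ are the mean, variance and third central moment of $\beta a_{ji}$ when $j$ is drawn from $\pi$. The third absolute moment of this variable is $\omega_i$. By H\"older's and Minkowski's inequalities,
\begin{equation}\label{eq:third}
|\partial_i^3f|\le|\partial_iL|^3+3|\partial_iL|\,\partial_i^2L+|\partial_i^3L|\le(1+3+8)\,\omega_i .
\end{equation}

\textit{Step (ii): Replacement.} For $t\in[0,1]$ let $V$ have independent coordinates, where $V_i$ has the law of $Z_i$ with probability $1-t$ and is standard normal otherwise. Take $V$ independent of $Z$ and $X$, and let $V^i$ be $V$ with its $i$th coordinate set to zero. The expectation $\E f(V)$ is a polynomial in $t$, and the product rule gives
\[
\frac{\mathrm d}{\mathrm dt}\E f(V)=\sum_i\E\big[f(V^i+X_ie_i)-f(V^i+Z_ie_i)\big].
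\]
Expand $s\mapsto f(V^i+se_i)$ to second order at $0$. The polynomial parts cancel in expectation, because $X_i$ and $Z_i$ have the same first two moments. By \eqref{eq:weights} and \eqref{eq:third} the remainder is at most $2|s|^3e^{\lambda|s|}\omega_i(V^i)$ in modulus. As $\lambda\le1/(2K)$, the $i$th summand is therefore at most $C\,\E\omega_i(V^i)$ in modulus. Moreover, by \eqref{eq:weights}, independence and Jensen's inequality,
\[
\E\omega_i(V)\ge\E e^{-\lambda|V_i|}\;\E\omega_i(V^i)\ge e^{-\lambda}\,\E\omega_i(V^i).
\]
So the modulus of the derivative is at most $C\,\E\sum_i\omega_i(V)\le C\log(ep)$. Integrating over $t$ yields
\begin{equation}\label{eq:smooth}
|\E h(L(Z))-\E h(L(X))|\le C\log(ep).
\end{equation}

\textit{Step (iii): Quantile coupling.} Let $F_Z,F_X$ be the distribution functions of $\beta m(Z)$ and $\beta m(X)$. Realize these two variables as $F_Z^{-1}(U)$ and $F_X^{-1}(U)$ with one uniform variable $U$, and then draw $Z$ and $X$ from their conditional laws. With $h_0(x):=\int_0^x\operatorname{sign}(F_X-F_Z)$, Fubini's theorem gives
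\[
\beta\,\E|m(Z)-m(X)|=\int|F_X-F_Z|=\E h_0(\beta m(Z))-\E h_0(\beta m(X)).
\]
As $h_0$ is $1$-Lipschitz, $h:=h_0*\varphi$ satisfies $|h-h_0|\le1$ and $|h^{(k)}|\le\|\varphi^{(k-1)}\|_1\le1$ for $k=1,2,3$. Thus $|h(L)-h_0(\beta m)|\le\log(ep)$, and by \eqref{eq:smooth} the last display is at most $C\log(ep)$. Divide by $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:density}]
Let $J$ be the first maximizing index and $\rho_{jk}:=\E\xi_j\xi_k\le1$. The residuals $(\xi_k-\rho_{jk}\xi_j)_k$ are independent of $\xi_j$, and raising $\xi_j$ with the residuals fixed preserves the event $J=j$. Hence $g_j(x):=\P[J=j\mid\xi_j=x]$ is nondecreasing. The density of the maximum at $q$ is $\sum_j\varphi(x_j)g_j(x_j)$ with $x_j:=q+b_j$. Let $t:=\sqrt{2\log p}$. A term with $x_j>t$ is at most $1/p$. For $x_j\le t$, the Mills ratio bound $\varphi(x)\le(1+x_+)\int_x^\infty\varphi$ gives
\[
\varphi(x_j)g_j(x_j)\le(1+t)\int_{x_j}^\infty\varphi g_j\le(1+t)\,\P[J=j].
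\]
Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
For any two sets of positive measure, $2\sqrt{|B||B'|}\le|B|+|B'|$ implies
\begin{equation}\label{eq:var}
\Var\big(\xi(B)-\xi(B')\big)=2-\frac{2|B\cap B'|}{\sqrt{|B||B'|}}\le\frac{|B\sd B'|}{\sqrt{|B||B'|}}.
\end{equation}
For our pairs this is at most $2\eta$, so $\E\max_j|\xi(B_j)-\xi(B_j')|\le2\sqrt{\eta\log(2p)}$. The penalties differ by at most $\sqrt{2v}\,\eta$, since $\ell\ge1$ and $|\ell(B_j)-\ell(B_j')|\le2\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Fix an integer $s\ge1$ and consider the sets $B\in\cB$ with $e^{-s}<|B|\le e^{1-s}$. For $j\ge0$ choose among them a maximal family $\cN_j$ with pairwise $|B\sd B'|>4^{-j}s^{-2}e^{1-s}$. The packing bound gives
\[
\log\#\cN_j\le ws+C(1+j+\log s).
\]
By maximality and \eqref{eq:var}, each such $B$ has a neighbor $B_j\in\cN_j$ with $\Var(\xi(B)-\xi(B_j))\le e4^{-j}s^{-2}$. Hence, almost surely,
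\[
\xi(B)=\xi(B_0)+\sum_{j\ge1}\big(\xi(B_j)-\xi(B_{j-1})\big).
\]
The $j$th difference is one of at most $\#\cN_j\cdot\#\cN_{j-1}$ variables with standard deviation at most $5\cdot2^{-j}/s$.

With probability at least $1-e^{-y}$, any $p$ standard normal variables are bounded in modulus by $\sqrt{2\log p+2y}$. Apply this at each level $j\ge0$ with $y=x+j+2\log s$. Summed over all $j$ and $s$, the exceptional probabilities are at most $3e^{-x}$. Outside the exceptional events,
\[
|\xi(B)|\le\sqrt{2ws+C(x+\log s)}+\frac Cs\sum_{j\ge1}2^{-j}\sqrt{s+j+x}
\le\sqrt{2ws}+C\,\frac{x+\log s}{\sqrt s}.
\]
The claim follows from $s\le\ell(B)\le2s$.
\end{proof}

\subsection{Proofs of Section \ref{sec:limit}}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
(a) Put $Z_i:=(Y_i-\psi'(\theta_0))/\sigma$ and $S_R:=|R|^{-1/2}\sum_{i\in R}Z_i$. The function $\Lambda(t):=\log\E e^{tZ_i}$ is smooth and convex on the open interval $\sigma(\Theta-\theta_0)$, and $\Lambda(t)=t^2/2+O(|t|^3)$ near $0$. Substituting $\theta=\theta_0+t/\sigma$ gives
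\[
T_R^2=2|R|\,\Lambda^*\big(S_R/\sqrt{|R|}\big),\qquad\Lambda^*(x):=\sup_{t\in\sigma(\Theta-\theta_0)}[tx-\Lambda(t)].
\]
For small $|x|$ the supremum is attained at $t=(\Lambda')^{-1}(x)=x+O(x^2)$. Thus $2\Lambda^*(x)=x^2+O(|x|^3)$ and
\begin{equation}\label{eq:taylor}
\sqrt{2\Lambda^*(x)}=|x|+O(x^2)\qquad\text{as }x\to0.
\end{equation}
Let $x_n:=2\sqrt{(c_2+d)\log n}=o(\sqrt{r_n})$. As $\Lambda(t)\le t^2$ near $0$, for large $n$ and $|R|\ge r_n$ we have
\[
\P[\pm S_R>x_n]\le\exp\Big(-\frac{x_n^2}2+|R|\,\Lambda\Big(\frac{\pm x_n}{2\sqrt{|R|}}\Big)\Big)\le e^{-x_n^2/4}=n^{-c_2-d}.
\]
So the event $E_n$ that $|S_R|\le x_n$ for all $R\in\cR_{n|r_n}$ fails with probability at most $2c_1n^{-d}$. On $E_n$, \eqref{eq:taylor} gives
\[
\max_{R\in\cR_{n|r_n}}\big|T_R-|S_R|\big|\le\frac{Cx_n^2}{\sqrt{r_n}}\le C\epsilon_n,\qquad\epsilon_n:=\Big(\frac{\log^4n}{r_n}\Big)^{1/6}.
\]
Apply Theorem \ref{thm:coupling} with $r=r_n$ to the $p\le2c_1n^{c_2}$ vectors $\pm|R|^{-1/2}\mathbf 1_R$ and the shifts $\pen_v(|R|)$, $R\in\cR_{n|r_n}$. A suitable $K$ exists because $\Lambda$ is finite near $0$. Then $m(X)=M_n$, and $|T_n-m(Z)|\le C\epsilon_n$ on $E_n$. By Markov's inequality, for large $n$ and all $\eta>0$,
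\begin{equation}\label{eq:final}
\P[|T_n-M_n|>\eta]\le C\epsilon_n/\eta+Cn^{-d}.
\end{equation}

(b) By Lemma \ref{lem:density} and \eqref{eq:final},
\begin{align*}
\big|\P[T_n>q]-\P[M_n>q]\big|&\le\P[|M_n-q|\le\eta]+\P[|T_n-M_n|>\eta]\\
&\le C\big(\eta\sqrt{\log n}+\epsilon_n/\eta+n^{-d}\big).
\end{align*}
Take $\eta=\epsilon_n^{1/2}(\log n)^{-1/4}$ and use $r_n\le n^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(a) Let $A\in\cR^*$ and $R=I_n^d\cap nA$. If $x\in C_i$ lies in $A\sd R^\square$, then exactly one of $x$ and $i/n$ lies in $A$, so $x$ is within $\sqrt d/n$ of $\partial A$. Assumption \ref{ass:reg} gives
\begin{equation}\label{eq:pixel}
|A\sd R^\square|\le C/n.
\end{equation}
Let $g:=\arctan$, extended to $[-\infty,\infty]$.

\textit{Lower bound.} Fix $k$. By \eqref{eq:pixel} and $r_n=o(n^d)$, the regions defined by $A_1,\dots,A_k$ eventually belong to $\cR_{n|r_n}$. Lemma \ref{lem:perturb} then gives $M_n\ge\max_{j\le k}G(A_j)-\oP(1)$. Letting first $n$ and then $k$ tend to infinity, we obtain
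\begin{equation}\label{eq:lower}
\E\big(g(M)-g(M_n)\big)_+\to0.
\end{equation}

\textit{Upper bound.} For each $R\in\cR_n$ with $|R|\ge n^{d-1}\log^2n$, choose one set $A_R\in\cR^*$ which defines it. By \eqref{eq:pixel}, Lemma \ref{lem:perturb} applies to the pairs $(R^\square,A_R)$ with $\eta=C/\log^2n$ and $p\le c_1n^{c_2}$. Since $G(A_R)\le M$ a.s. by \eqref{eq:ess}, there are variables $\Delta_n\ge0$ with
\begin{equation}\label{eq:upper}
M_n\le\max(M+\Delta_n,\,D_n),\qquad\E\Delta_n\le C/\sqrt{\log n}.
\end{equation}

If \eqref{eq:S} holds, then \eqref{eq:lower} and \eqref{eq:upper} show that $g(M_n)\to g(M)$ in probability. Theorem \ref{thm:approx}(a) gives $T_n\toD M$. Conversely, if $T_n\toD M$, the same theorem gives $\E g(M_n)\to\E g(M)$. With \eqref{eq:lower} it follows that $\E|g(M_n)-g(M)|\to0$. Thus $M_n\to M$ in probability on $\{M<\infty\}$, which implies \eqref{eq:S} because $D_n\le M_n$.

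(b) In case (i), $D_n=-\infty$ for large $n$. In case (ii), $D_n\le M$ a.s. by \eqref{eq:ess}. For the other cases, note that all regions entering $D_n$ have $\ell(R^\square)\ge\log(n/\log^2n)\to\infty$. Lemma \ref{lem:chain} therefore shows that $D_n\to-\infty$ in probability if $w<v$, and that $\P[D_n>\epsilon]\to0$ for all $\epsilon>0$ if $w=v$. This settles (iii) and (iv). For the last claim, repeat the sufficiency argument in (a) with $g(x)=\arctan(\max(x,0))$.

(c) Lemma \ref{lem:chain}, applied to $\{A_1,A_2,\dots\}$ with $w=v$, gives $\P[M>Cx]\le3e^{-x}$ for $x\ge1$. So $M$ is a.s. finite. It is not a.s. constant, since $M\ge G(A_1)$ and the law of $G(A_1)$ is unbounded above.
\end{proof}

\appendix

\section{Packing numbers for Corollary \ref{cor:examples}}\label{app}

This appendix uses the packing bound of \citet{haussler}. Suppose that a family of subsets of a finite set $U$ has VC-dimension at most $\nu$, and that any two members differ in more than $\epsilon\,\#U$ points, where $0<\epsilon\le1$. Then the family has at most $e(\nu+1)(2e/\epsilon)^\nu$ members. Taking $U=I_n^d$ and $\epsilon=n^{-d}/2$ gives Assumption \ref{ass:card} for all systems in the corollary. The three named systems consist of polytopes with boundedly many faces, so they satisfy Assumption \ref{ass:reg}. It remains to check \eqref{eq:S}, which is trivial if $M=\infty$ a.s.

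\paragraph{VC classes.} Haussler's bound with $U=I_n^d$ and $\epsilon=u\delta$ gives case (iii) of Theorem \ref{thm:limit}(b) for any $w\in(\nu,v)$.

\paragraph{Hyperrectangles.} Case (ii) applies.

\paragraph{Hypercubes.} Up to a null set, each nonempty $R^\square$ is a box $\prod_k[t_k,t_k+h+\kappa_k/n]$ with $h\ge1/n$ and $\kappa\in\{0,1\}^d$. If its volume is at most $\delta$, then $h\le\delta^{1/d}$ and all its sides are at most $2\delta^{1/d}$. Put $\tau:=u\delta^{1/d}/(3d\,2^{d-1})$. If two such boxes have the same $\kappa$ and their parameters $(t,h)$ differ by at most $\tau$ in each coordinate, their symmetric difference has measure at most $3d\tau(2\delta^{1/d})^{d-1}=u\delta$. A separated family thus contains at most
\[
2^d(1+1/\tau)^d(1+\delta^{1/d}/\tau)\le Cu^{-d-1}\delta^{-1}
\]
boxes, and $\cR_n^\square$ has packing exponent $1$ uniformly in $n$. With $\kappa=0$ and any $h>0$, the same count applies to the hypercubes themselves.

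For $v>1$ we are in case (iii). For $v\le1$, divide $[0,1]^d$ into $p=k^d$ equal cubes. The largest $|\xi(Q)|$ among them is $\sqrt{2\log p}+\oP(1)$ as $k\to\infty$, and their penalty is $\sqrt{2v\log(ep)}$. By \eqref{eq:ess}, $M=\infty$ a.s. if $v<1$. If $v=1$, then $M\ge0$ a.s., which is case (iv).

\paragraph{Half-spaces.} Their VC-dimension is at most $d+1$. After reflecting some coordinates of the grid, a region $R$ contains with each point $i$ the box $\prod_k\{1,\dots,i_k\}$, so that $i_1\cdots i_d\le|R|$. Fix $\gamma\in(0,1)$. The union $U$ of all regions with $|R|\le\delta n^d$ therefore satisfies
\[
\#U\le2^d\sum_{i\in I_n^d}\Big(\frac{\delta n^d}{i_1\cdots i_d}\Big)^{1-\gamma}\le(2/\gamma)^d\,\delta^{1-\gamma}n^d .
\]
Haussler's bound on $U$ with $\epsilon=(\gamma/2)^du\delta^\gamma$ shows that $\cR_n^\square$ has packing exponent $\gamma(d+1)$ uniformly in $n$. As $\gamma$ is arbitrary, case (iii) applies for every $v>0$. For $v=0$, the law of the iterated logarithm along the sets $\{x_1\le t\}$ gives $M=\infty$ a.s. \qed

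\end{document}
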